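\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{conj}{Conjecture}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of Simon's conjecture]{A short proof of Simon's conjecture on the spectrum of closed Einstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C24, 53C25, 58J50}
\keywords{Einstein space, eigenvalue gap, Simon's conjecture}

\begin{abstract}
Guan and Guo proved Simon's conjecture that a closed Einstein space of dimension $n\ge3$ with least sectional curvature $\kappa_0$ has no Laplace eigenvalue strictly between $n\kappa_0$ and $2(n+1)\kappa_0$. We obtain their theorem, including its equality case, from the divergence of one tensor and a single integration by parts. We also reprove their next gap, between $2(n+1)\kappa_0$ and $2(n+2)\kappa_0$, using a direct maximum principle argument in place of the classification theorem on which it rested.
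\end{abstract}

\maketitle

\section{Introduction}

This note concerns the gaps that curvature forces in the spectrum of an Einstein space. Throughout, $(M^n,g)$ is closed and connected, $n\ge3$, $Ric=\rho g$, and $\kappa_0$ is the minimum of the sectional curvature. An eigenvalue is a number $\lambda$ such that $\Delta f=-\lambda f$ for some function $f\not\equiv0$. The starting point of the subject is the following.

\begin{thmA}[Lichnerowicz \cite{Lich}, Obata \cite{O}]
If $\rho>0$, every positive eigenvalue is at least $n\rho/(n-1)$, and this value occurs only on a round sphere.
\end{thmA}

Tanno and Simon found gaps above this value.

\begin{thmB}[Tanno \cite{Tan2}]
An eigenvalue larger than $n\rho/(n-1)$ is larger than $2(n-1)\kappa_0+\rho/(n-1)$.
\end{thmB}

\begin{thmC}[Simon \cite{Sim}]
Apart from the first eigenvalue $n\kappa_0$ of a round sphere, all positive eigenvalues exceed $2n\kappa_0$.
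\end{thmC}

The sphere $\mathbb S^n(\kappa_0)$ has eigenvalues $k(k+n-1)\kappa_0$, $k\ge0$. Simon expected the gap between $k=1$ and $k=2$ to be universal.

\begin{conj}[Simon \cite{Sim}]
The interval $\bigl(n\kappa_0,\,2(n+1)\kappa_0\bigr)$ contains no eigenvalue.
\end{conj}

Benko, Kothe, Semmler and Simon reached this bound up to an error term.

\begin{thmD}[\cite{BKSS}]
Every eigenvalue $\lambda>n\kappa_0$ is at least $2(n+1)\kappa_0-2\bigl(\frac{\rho}{n-1}-\kappa_0\bigr)$.
\end{thmD}

Guan and Guo \cite{GG} settled the conjecture and found a further gap. Theirs is the only earlier proof known to us. (The conjecture of Simon treated in \cite{DGL} is a different one, about minimal surfaces.) We give simpler proofs of both of their theorems.

\begin{theorem}\label{t1}
Every eigenvalue $\lambda>n\kappa_0$ satisfies $\lambda\ge2(n+1)\kappa_0$. If equality holds, the universal cover of $M$ is isometric to $\mathbb S^n(\kappa_0)$.
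\end{theorem}

\begin{theorem}\label{t2}
Every eigenvalue $\lambda>2(n+1)\kappa_0$ satisfies $\lambda\ge2(n+2)\kappa_0$. If equality holds, then $n=2m$ and the universal cover of $M$ is isometric to $\mathbb{CP}^m(4\kappa_0)$, the complex projective space of holomorphic sectional curvature $4\kappa_0$.
\end{theorem}

All endpoints are attained: $n\kappa_0$ and $2(n+1)\kappa_0$ on the sphere, and $2(n+2)\kappa_0$ on $\mathbb{CP}^m(4\kappa_0)$.

Theorem \ref{t1} needs only Lemma \ref{l1} and the classical theorem of Obata. The tensor $S$ of that lemma is three times the minimal norm tensor of \cite{GG}, and the resulting inequality is equivalent to the first line of \cite[(4.4)]{GG}. The simplification lies in how it is reached. Guan and Guo expand the norm of their tensor by splitting off the trace and Weyl parts of $\nabla^3f$. They then use three integral formulas, one of them Simon's, to eliminate $\|\nabla^3f\|^2$, $\|\nabla f\|^2$ and a term quadratic in the Weyl tensor. For the equality case they invoke Tanno's theorem on a third order equation \cite{Tan}. We observe instead that $S$ is the symmetrized derivative of $Hess(f)+cfg$. So only its divergence is needed, and this is linear in both the curvature and $f$. None of those three terms appears, and the equality case is immediate. The divergence computation is an instance of the Weitzenb\"ock formula used for Killing tensors, see \cite{HMS}; we derive it from the Ricci identities.

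For Theorem \ref{t2}, Guan and Guo quote a rigidity theorem of Xu and Gu \cite{XG}, which in turn depends on Brendle's theorem on Einstein manifolds with nonnegative isotropic curvature \cite{Br}. We prove the required statement directly in Lemmas \ref{l2} and \ref{l3}. The method there, evaluating the Laplacian of the curvature on an extremal plane, goes back to Berger \cite{Be1,Be2}; see also \cite{GK} and \cite[Section 4]{Br}.

\section{Notations and formulae}

We work in orthonormal frames $\{e_i\}$, and repeated indices are summed unless they label a single component. The curvature sign is such that the plane of $e_i,e_j$ has sectional curvature $\kappa_{ij}=R_{ijij}$. Thus $\sum_{j\ne i}\kappa_{ij}=\rho$ for each $i$. In particular $\rho\ge(n-1)\kappa_0$, with equality only if all sectional curvatures equal $\kappa_0$.

Covariant derivatives of a function are written $f_i,f_{ij},f_{ijk},\dots$, in the order in which they are taken. For other tensors we use a comma. The Ricci identities are
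\begin{align}
f_{ijk}-f_{ikj}&=f_lR_{lijk},\label{r1}\\
f_{ijkl}-f_{ijlk}&=f_{mj}R_{mikl}+f_{im}R_{mjkl}.\label{r2}
\end{align}
Since $Ric$ is parallel, the second Bianchi identity gives $R_{lijk,k}=0$. We also use Obata's theorem \cite{O}: if a complete connected manifold carries a nonconstant function with $Hess(f)=-afg$, where $a>0$ is constant, then it is isometric to $\mathbb S^n(a)$.

Three more standard facts enter the proof of Theorem \ref{t2} only.
\begin{itemize}
\item On an Einstein space (\cite[Lemma 7.2]{Ham}, \cite[Proposition 3]{Br}),
\begin{equation}\label{ham}
\begin{split}
(\Delta R)_{ijkl}={}&2\rho R_{ijkl}-R_{ijpq}R_{klpq}\\
&-2R_{ipkq}R_{jplq}+2R_{iplq}R_{jpkq}.
\end{split}
\end{equation}
\item The Hopf--Calabi maximum principle \cite{Cal}: a continuous function $u$ on $M$ is constant if, near each point $x$, there is a smooth $w\le u$ with $w(x)=u(x)$ and $\Delta w(x)\ge0$.
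\item Cartan's theorem \cite[Chapter 1]{CE}: two complete, simply connected, locally symmetric spaces are isometric if a linear isometry between two of their tangent spaces preserves the curvature tensors.
\end{itemize}

\section{Some lemmas}

\begin{lemma}\label{l1}
Let $\Delta f=-\lambda f$, and put
\[
c=\frac{3\lambda-2\rho}{n+2},\qquad T_{ij}=f_{ij}+cf\delta_{ij},\qquad S_{ijk}=T_{ij,k}+T_{jk,i}+T_{ki,j}.
\]
At each point choose a frame with $f_{ij}=h_i\delta_{ij}$. Then
\begin{equation}\label{key}
\int_M\sum_{i<j}(c-4\kappa_{ij})(h_i-h_j)^2=\frac13\int_M\|S\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $r_{ij}=R_{ikjl}f_{kl}$, a symmetric tensor. By \eqref{r1}, $f_{ikk}=(\rho-\lambda)f_i$. Applying \eqref{r2}, and then differentiating \eqref{r1}, we get
\[
f_{ikjk}=(2\rho-\lambda)f_{ij}-r_{ij},\qquad f_{ijkk}=f_{ikjk}-r_{ij}.
\]
Hence, by the choice of $c$,
\begin{align*}
S_{ijk,k}&=3(2\rho-\lambda)f_{ij}-4r_{ij}+c\,(2f_{ij}+\Delta f\,\delta_{ij})\\
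&=4(\rho f_{ij}-r_{ij})-c\,(nf_{ij}-\Delta f\,\delta_{ij}).
\end{align*}
In the chosen frame, the $i$-th diagonal entry of this tensor is $\sum_{j\ne i}(4\kappa_{ij}-c)(h_i-h_j)$, while $T$ is diagonal with entries $h_i+cf$. Pairing the terms $(i,j)$ and $(j,i)$ gives
\[
-S_{ijk,k}T_{ij}=\sum_{i<j}(c-4\kappa_{ij})(h_i-h_j)^2 .
\]
Since $S$ is totally symmetric, $S_{ijk}T_{ij,k}=\frac13\|S\|^2$. Integration by parts now gives \eqref{key}.
\end{proof}

The other two lemmas are not used for Theorem \ref{t1}. Suppose that $e_1,e_2$ span a plane whose curvature $K$ is the largest at a point $x$. On the orthogonal complement of this plane, with indices $p,q\ge3$, define
\[
A_{pq}=R_{1p1q},\qquad B_{pq}=R_{2p2q},\qquad P_{pq}+N_{pq}=R_{1p2q},
\]
where $P$ is symmetric and $N$ is skew. The first Bianchi identity gives $R_{12pq}=2N_{pq}$. Also $\tr A=\tr B=\rho-K$. We put $D=(n-1)K-\rho\ge0$.

\begin{lemma}\label{l2}
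If $\kappa_0=1$, then $N$ has operator norm at most $(K-1)/3$, and
\begin{equation}\label{max}
\tfrac12(\Delta R)_{1212}\ \ge\ \|P\|^2+D-3\|N\|^2\ \ge\ \|P\|^2+\tfrac13(4-K)D .
\end{equation}
\end{lemma}

\begin{proof}
The first variation of the curvature of the plane vanishes, so $R_{121p}=R_{122p}=0$ for $p\ge3$. Thus \eqref{ham} becomes
\begin{align*}
\tfrac12(\Delta R)_{1212}&=\rho K-K^2-2\|N\|^2-\tr(AB)+\|P\|^2-\|N\|^2\\
&=\tr\bigl(A(KI-B)\bigr)+\|P\|^2-3\|N\|^2 .
\end{align*}
As $A\ge I$ and $B\le KI$, the trace term is at least $\tr(KI-B)=D$. This is the first inequality.

For distinct $p,q\ge3$, let $k(t)$ be the curvature of the plane spanned by $\cos t\,e_1+\sin t\,e_p$ and $\cos t\,e_2+\sin t\,e_q$. Expanding, we find
\begin{equation}\label{var}
\begin{split}
\frac{k(t)+k(-t)}2={}&K\cos^4t+\kappa_{pq}\sin^4t\\
&+(A_{qq}+B_{pp}+6N_{pq}-2P_{pq})\cos^2t\,\sin^2t .
\end{split}
\end{equation}
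The left side is at most $K$, so letting $t\to0$ shows that the expression in parentheses is at most $2K$. Add to this the same inequality with $(e_p,e_q)$ replaced by $(e_q,-e_p)$. The result is
\[
6N_{pq}\le d_p+d_q,\qquad\text{where } d_p=K-\tfrac12(A_{pp}+B_{pp}).
\]
Here $0\le d_p\le K-1$ and $\sum_pd_p=D$. Choose the basis so that $N$ consists of $2\times2$ blocks with entries $\pm\nu_a$, $\nu_a\ge0$, and one additional zero if $n$ is odd. Then $\nu_a\le(K-1)/3$ and $6\sum_a\nu_a\le D$. Therefore $3\|N\|^2=6\sum_a\nu_a^2\le\frac13(K-1)D$, which gives the second inequality.
\end{proof}

The next statement is due to Xu and Gu \cite{XG}.

\begin{lemma}\label{l3}
Suppose that $\kappa_0=1$ and that the sectional curvature is not constant. Then $\rho\ge n+2$. If equality holds, the universal cover of $M$ is $\mathbb{CP}^m(4)$, where $n=2m$.
\end{lemma}

\begin{proof}
Assume $\rho\le n+2$, and regard $K$ as a continuous function on $M$. Then $K\le\rho-(n-2)\le4$. Given $x$ and a maximizing pair $e_1,e_2$ at $x$, extend the pair by parallel transport along the geodesics from $x$, and let $w=R_{1212}$. Then $w\le K$ near $x$, $w(x)=K(x)$, and $\Delta w(x)=(\Delta R)_{1212}\ge0$ by \eqref{max}. By the maximum principle, $K$ is constant. So $w$ has a local maximum at $x$, and every term in the chain \eqref{max} is zero. The constant $D$ is positive, since otherwise all sectional curvatures would equal $K$. Hence $K=4$, and so $\rho=n+2$.

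It remains to identify $M$. At every maximizing plane we now have $\tr A=\tr B=n-2$, so $A=B=I$. Moreover \eqref{max} gives $P=0$ and $\|N\|^2=D/3=n-2$. Since $N$ has operator norm at most $1$, it is orthogonal. Fix one maximizing plane at $x$, and define an orthogonal complex structure $J$ on $T_xM$ by
\[
Je_1=e_2,\qquad Je_2=-e_1,\qquad Je_p=N_{pq}e_q .
\]
Rotating $e_1,e_2$ in their plane does not change $J$, because $2N_{pq}=R_{12pq}$. So any given unit vector can be written as $v=\cos t\,e_1+\sin t\,e_p$ in a suitable frame.

Take $e_q=-Je_p$ in \eqref{var}. At the angle $\pi/4$ the right side is $\kappa_{pq}/4$ and the left side is at least $1$, so $\kappa_{pq}=4$. Now take $e_q=Je_p$. The right side of \eqref{var} is then identically $4$, so $k(t)=4$. Thus $v,Jv$ span a maximizing plane for every unit vector $v$. The relations $R_{121p}=0$ and $A=I$ for that plane say that
\[
R(v,z,v,z)=1+3\langle Jv,z\rangle^2\qquad\text{for all unit vectors } z\perp v .
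\]
So at each point $R$ is the curvature tensor of $\mathbb{CP}^m(4)$. The right side of \eqref{ham} is algebraic in $R$ and vanishes on $\mathbb{CP}^m(4)$, so it vanishes on $M$. Therefore $\int_M\|\nabla R\|^2=-\int_M\langle\Delta R,R\rangle=0$, and Cartan's theorem applies to the universal cover.
\end{proof}

\section{Proofs of Theorem \ref{t1} and Theorem \ref{t2}}

If $\kappa_0\le0$, the hypothesis of each theorem already gives its inequality in strict form. We therefore assume $\kappa_0>0$.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $f$ be an eigenfunction for $\lambda>n\kappa_0$. If $h_1=\dots=h_n$ everywhere, then $Hess(f)=-\frac{\lambda}{n}fg$. Obata's theorem then gives $\kappa_0=\lambda/n$, contrary to the hypothesis. So $\sum_{i<j}(h_i-h_j)^2\not\equiv0$. Since $\kappa_{ij}\ge\kappa_0$, identity \eqref{key} forces $c\ge4\kappa_0$, that is,
\begin{equation}\label{bound}
3\lambda\ge2\rho+4(n+2)\kappa_0 .
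\end{equation}
Inserting $\rho\ge(n-1)\kappa_0$ gives $\lambda\ge2(n+1)\kappa_0$. Equality requires $\rho=(n-1)\kappa_0$. In that case $M$ has constant curvature $\kappa_0$, and its universal cover is $\mathbb S^n(\kappa_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Rescale so that $\kappa_0=1$, and let $\lambda>2(n+1)$. If the curvature is constant, an eigenfunction lifts to $\mathbb S^n(1)$. Then $\lambda=k(k+n-1)$ with $k\ge3$, so $\lambda\ge3(n+2)>2(n+2)$. Otherwise $\rho\ge n+2$ by Lemma \ref{l3}, and \eqref{bound} gives $\lambda\ge2(n+2)$. Equality requires $\rho=n+2$, and then the same lemma shows that the universal cover is $\mathbb{CP}^m(4)$.
\end{proof}

\end{document}
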